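\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\MT}{\mathrm{MT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\weakto}{\rightharpoonup}

\begin{document}

\title[A short proof of the uniform lower bound]{A short proof of the uniform lower bound for logarithmic Trudinger--Moser suprema}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46E35, 26D10, 35J20, 35B33}
\keywords{Trudinger--Moser inequality; logarithmic weights; extremal functions; Jensen's inequality}

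\begin{abstract}
Consider the critical Calanchi--Ruf supremum $\MT_N(\alpha_{N,\beta},\beta)$ on the unit ball $B\subset\R^N$, with weight $(-\log|x|)^{\beta(N-1)}$ and $0\le\beta<1$. De Oliveira, do \'O and Ponciano recently showed that, for $N\ge3$, it exceeds $(2N-\frac25)|B|$, and therefore the concentration level. We give a short, self-contained proof of their theorem, with the larger constant $1+(6N-5)/e$. A single profile is shown directly to be admissible for every $\beta$, and its value is estimated by Jensen's inequality. The proof uses neither monotonicity in $\beta$ nor a limit $\beta\to1$, and its only numerical input is $e<\frac{11}4$.
\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:introduction}

Let $B$ be the unit ball of $\R^N$, $N\ge2$, and let $\omega_{N-1}$ be the area of $\partial B$. By the Trudinger--Moser inequality \cite{Moser71,Trudinger67}, the integrals $\int_Be^{\alpha|u|^{N/(N-1)}}\dd x$ are uniformly bounded over $u\in W^{1,N}_0(B)$ with $\|\nabla u\|_N\le1$ exactly when $\alpha\le N\omega_{N-1}^{1/(N-1)}$. Carleson and Chang \cite{CarlesonChang86} found that the supremum is attained even at the critical exponent. Other domains were treated in \cite{Struwe88,Flucher92,Lin96}.

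This note concerns the weighted inequality of Calanchi and Ruf \cite{CalanchiRuf15,CalanchiRufN15}. Given $0\le\beta<1$, put
\[
w_\beta(x)=(-\log|x|)^{\beta(N-1)},\qquad \|u\|_{w_\beta}^N=\int_B|\nabla u|^Nw_\beta\dd x,
\]
and write $W^{1,N}_{0,\mathrm{rad}}(B,w_\beta)$ for the completion of $C^\infty_{0,\mathrm{rad}}(B)$ in this norm. With
\[
\gamma_{N,\beta}=\frac N{(N-1)(1-\beta)},\qquad
\alpha_{N,\beta}=N\Big[(1-\beta)\,\omega_{N-1}^{\frac1{N-1}}\Big]^{\frac1{1-\beta}},\qquad
J_{N,\beta}(u)=\int_Be^{\alpha_{N,\beta}|u|^{\gamma_{N,\beta}}}\dd x,
\]
their result is that
\[
\MT_N(\alpha_{N,\beta},\beta)=\sup\big\{J_{N,\beta}(u):u\in W^{1,N}_{0,\mathrm{rad}}(B,w_\beta),\ \|u\|_{w_\beta}\le1\big\}
\]
is finite, and that no larger coefficient than $\alpha_{N,\beta}$ has this property.

The obstacle to attainment is concentration. Call $(u_k)\subset W^{1,N}_{0,\mathrm{rad}}(B,w_\beta)$ a normalized concentrating sequence if $\|u_k\|_{w_\beta}=1$, $u_k\weakto0$, and
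\begin{equation}\label{eq:concentrating}
\int_{r<|x|<1}|\nabla u_k|^Nw_\beta\dd x\to0\quad\text{for each }r\in(0,1).
\end{equation}
Every such sequence satisfies
\begin{equation}\label{eq:level}
\limsup_{k\to\infty}J_{N,\beta}(u_k)\le|B|\big(1+e^{1+\frac12+\cdots+\frac1{N-1}}\big).
\end{equation}
This is due to Carleson and Chang for $\beta=0$, and to Roy \cite{Roy16}, \cite[Theorem~3.3]{RoyN19} and Nguyen \cite[Theorem~1.2]{Nguyen19} for $\beta>0$. One therefore looks for a test function whose value lies above the right-hand side of \eqref{eq:level}. Roy and Nguyen showed that one exists when $\beta$ is small. The whole range $0\le\beta<1$ was settled by de Oliveira \cite{Oliveira26} for $N=2$, and by de Oliveira, do \'O and Ponciano \cite{ODP26} for $N\ge3$. We give a simpler proof of the main theorem of \cite{ODP26}, in the following stronger form.

\begin{theorem}\label{thm:main}
If $N\ge3$ and $0\le\beta<1$, then
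\begin{equation}\label{eq:main}
\frac{\MT_N(\alpha_{N,\beta},\beta)}{|B|}\ \ge\ 1+\frac{6N-5}e\ >\ 2N-\frac25\ >\ 1+e^{1+\frac12+\cdots+\frac1{N-1}}.
\end{equation}
\end{theorem}

Dropping the second term of this chain gives \cite[Theorem~1.1]{ODP26}. The proof uses none of the results quoted above. Combined with \eqref{eq:level} in the usual way, it yields the existence of extremals.

\begin{theorem}[{\cite[Theorem~1.2]{ODP26}}]\label{thm:attainment}
If $N\ge3$ and $0\le\beta<1$, then $\MT_N(\alpha_{N,\beta},\beta)$ has a maximizer.
\end{theorem}

We compare the two proofs of the lower bound. In \cite{ODP26}, as in \cite{Oliveira26}, the test function is normalized separately for each $\beta$. The limit of the normalizing constant as $\beta\to1^-$ is computed, and Nguyen's monotonicity theorem \cite[Theorem~1.1]{Nguyen19} carries the resulting bound back to all $\beta$. The integral of a three-piece profile is then estimated piece by piece, which requires close rational bounds for $\log\frac75$, $e^{-1/2}$, $e^{-7/10}$ and $e^{-5/4}$.

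Here the weighted energy density is bounded by the derivative of a function with values in $[0,1]$, and this gives admissibility for every $\beta$ at once. We then prescribe the logarithmic derivative of the profile by one formula. With this choice both estimates that we need come from the elementary integral $\int_0^1y^{k/(N-1)}\dd y$.

Several ingredients are taken from earlier work. The change of variables is Moser's \cite{Moser71}, used in the weighted setting as in \cite{CalanchiRufN15,Oliveira26,ODP26}. The function $R$ in Section~\ref{sec:profiles} was suggested by the limit formula in \cite[Lemma~2.4]{Oliveira26} and \cite[Lemma~2.4]{ODP26}. Those papers also use Jensen's inequality, with Lebesgue measure on subintervals. Its use with other probability measures is the easy half of the Gibbs variational principle, on which Li and Sun \cite{LiSun26} base their treatment of $\beta=0$. Finally, the last inequality in \eqref{eq:main} rests on the same midpoint estimate as in \cite{ODP26}.

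Section~\ref{sec:profiles} contains the admissibility criterion and the Jensen estimate. Section~\ref{sec:test-profile} introduces the profile, and Section~\ref{sec:proofs} deduces the two theorems. Remark~\ref{rem:plane} shows that the same profile also handles $N=2$.

\section{\texorpdfstring{Test functions in dimension $N$}{Test functions in dimension N}}\label{sec:profiles}

From now on $N\ge2$ and $m=N-1$.

\begin{definition}\label{def:profile}
Let $A,T>0$, and let $\sigma:[0,T]\to[0,\infty)$ be continuous with $\sigma(0)=1$. The profile associated with $(A,T,\sigma)$ is
\[
\psi(t)=A\exp\Big(-\frac Nm\int_t^T\sigma(\tau)\frac{\dd\tau}\tau\Big)\quad\text{for }0<t\le T,
\]
extended by $\psi(0)=0$ and by $\psi(t)=A$ for $t>T$.
\end{definition}

Thus $\psi$ is continuous and nondecreasing, and $t\psi'=\frac Nm\sigma\psi$ on $(0,T)$. Setting $h=N\sigma-m$, we can rewrite the definition as
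\begin{equation}\label{eq:ratio}
\frac{\psi(t)}t=\frac AT\exp\Big(-\frac1m\int_t^Th(\tau)\frac{\dd\tau}\tau\Big),\qquad0<t\le T.
\end{equation}
Note that $\sigma^N-h\ge0$, by Bernoulli's inequality.

\begin{proposition}\label{prop:admissible}
Suppose that
\begin{equation}\label{eq:criterion}
\int_0^T(\sigma^N-h)\frac{\dd t}t\le m\log\frac TA.
\end{equation}
Then $\MT_N(\alpha_{N,\beta},\beta)\ge|B|\int_0^\infty e^{\psi(t)-t}\dd t$ for all $\beta\in[0,1)$.
\end{proposition}

\begin{proof}
Put $\eps=1-\beta$ and $t=N\log\frac1{|x|}$, and define $u\ge0$ by $\alpha_{N,\beta}\,u(x)^{\gamma_{N,\beta}}=\psi(t)$. Then $J_{N,\beta}(u)=|B|\int_0^\infty e^{\psi-t}\dd t$, so we only have to show that $u$ is admissible.

We have $\nabla u=0$ for $t>T$, while for $0<t<T$
\[
u=\Big(\frac\psi{\alpha_{N,\beta}}\Big)^{\frac{m\eps}N},\qquad
|\nabla u|=\frac{N\eps\,\sigma u}{t|x|},\qquad
w_\beta=\Big(\frac tN\Big)^{m\beta}.
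\]
Since $\alpha_{N,\beta}^{m\eps}=N^{m\eps}\eps^m\omega_{N-1}$, polar coordinates give
\[
\|u\|_{w_\beta}^N=\eps\int_0^T\Big(\frac\psi t\Big)^{m\eps}\sigma^N\frac{\dd t}t.
\]
Let $R(t)=\int_t^T\sigma(\tau)^N\frac{\dd\tau}\tau$. By \eqref{eq:ratio}, \eqref{eq:criterion} and $\sigma^N-h\ge0$,
\[
m\log\frac{\psi(t)}t+R(t)=\int_t^T(\sigma^N-h)\frac{\dd\tau}\tau-m\log\frac TA\le0.
\]
Hence $(\psi/t)^m\le e^{-R}$, and
\[
\|u\|_{w_\beta}^N\le\eps\int_0^Te^{-\eps R}\,\sigma^N\frac{\dd t}t=\int_0^T\big(e^{-\eps R}\big)'\dd t\le1.
\]

It remains to see that $u\in W^{1,N}_{0,\mathrm{rad}}(B,w_\beta)$. For $\delta>0$, the radial function $(u-\delta)_+$ is Lipschitz, vanishes near $\partial B$ and is constant near the origin. As $w_\beta$ is bounded away from the origin, the radial mollifications of $(u-\delta)_+$ converge to it in $\|\cdot\|_{w_\beta}$. Finally, $\|u-(u-\delta)_+\|_{w_\beta}\to0$ as $\delta\to0$, by dominated convergence.
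\end{proof}

\begin{lemma}\label{lem:jensen}
Every profile satisfies
\[
\int_0^\infty e^{\psi-t}\dd t\ge1+A\exp\Big(\frac A2-T+\frac1A\int_0^T\psi\dd t\Big).
\]
\end{lemma}

\begin{proof}
Integration by parts gives $\int_0^\infty e^{\psi-t}\dd t=1+\int_0^Te^{\psi-t}\psi'\dd t$. Apply Jensen's inequality with the probability measure $A^{-1}\psi'\dd t$ on $(0,T)$, noting that
\[
\int_0^T(\psi-t)\psi'\dd t=\frac{A^2}2-AT+\int_0^T\psi\dd t.\qedhere
\]
\end{proof}

\section{The test profile}\label{sec:test-profile}

Let $\psi$ be the profile associated with
\begin{equation}\label{eq:choice}
A=6N-5,\qquad T=A+2,\qquad\sigma(t)=\Big(1-\frac{t^2}{T^2}\Big)^{\frac1m}.
\end{equation}
The substitution $y=1-t^2/T^2$ gives
\begin{equation}\label{eq:moments}
\frac2{T^2}\int_0^T\sigma^k\,t\dd t=\frac m{m+k}\quad(k\ge0),\qquad\text{and in particular}\qquad\int_0^Th\,t\dd t=0.
\end{equation}
We shall also use the midpoint estimate for the convex function $1/s$:
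\begin{equation}\label{eq:midpoint}
\log\frac{x+1}{x-1}=\int_{x-1}^{x+1}\frac{\dd s}s\ge\frac2x,\qquad x>1.
\end{equation}

\begin{lemma}\label{lem:profile}
The choice \eqref{eq:choice} satisfies \eqref{eq:criterion}, and $\int_0^T\psi\dd t\ge\frac12AT$.
\end{lemma}

\begin{proof}
By the arithmetic--geometric mean inequality,
\[
1-\sigma^m=(1-\sigma)(1+\sigma+\cdots+\sigma^{m-1})\ge m(1-\sigma)\,\sigma^{\frac{m-1}2}.
\]
Consequently
\[
\sigma^N-h=m(1-\sigma)\sigma^m-(1-\sigma^m)h\le(1-\sigma^m)\big(\sigma^{\frac N2}-h\big)=\frac{t^2}{T^2}\big(\sigma^{\frac N2}-h\big).
\]
Divide by $t$ and integrate. Using \eqref{eq:moments}, and then \eqref{eq:midpoint} with $x=A+1$, we obtain
\[
\int_0^T(\sigma^N-h)\frac{\dd t}t\le\frac m{2m+N}=\frac{2m}{A+1}\le m\log\frac TA,
\]
which is \eqref{eq:criterion}.

Next, \eqref{eq:ratio}, the inequality $e^{-y}\ge1-y$, Fubini's theorem and \eqref{eq:moments} give
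\[
\int_0^T\psi\dd t\ge\frac AT\int_0^Tt\Big(1-\frac1m\int_t^Th(\tau)\frac{\dd\tau}\tau\Big)\dd t
=\frac{AT}2-\frac A{2mT}\int_0^Th(\tau)\,\tau\dd\tau=\frac{AT}2.\qedhere
\]
\end{proof}

\begin{remark}
The following observation is not needed in the proof, but it explains the choice of $\sigma$. If equality holds in \eqref{eq:criterion}, then by \eqref{eq:ratio} the mean of $m\log(t/\psi)$ with respect to $2T^{-2}t\dd t$ equals
\[
\int_0^T\Big[\sigma^N-\Big(1-\frac{t^2}{T^2}\Big)(N\sigma-m)\Big]\frac{\dd t}t.
\]
For each $t$, the integrand is smallest when $\sigma^m=1-t^2/T^2$.
\end{remark}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:admissible} and Lemmas~\ref{lem:jensen} and~\ref{lem:profile} give
\[
\frac{\MT_N(\alpha_{N,\beta},\beta)}{|B|}\ge1+Ae^{\frac{A-T}2}=1+\frac{6N-5}e.
\]
Since $e<\frac{11}4$ and $N\ge3$,
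\[
1+\frac{6N-5}e>2N+\frac{2N-9}{11}\ge2N-\frac3{11}>2N-\frac25.
\]
The last inequality in \eqref{eq:main} reads $e^{1+\frac12+\cdots+\frac1{N-1}}<2N-\frac75$. It holds for $N=3$ because $e^3<(\frac{11}4)^3<21<(\frac{23}5)^2$. It passes from $N$ to $N+1$ because, by \eqref{eq:midpoint} with $x=2N$,
\[
\Big(2N-\frac75\Big)e^{\frac1N}\le\Big(2N-\frac75\Big)\Big(1+\frac2{2N-1}\Big)<2(N+1)-\frac75.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:plane}
For $N=2$ the profile \eqref{eq:choice} is $\psi(t)=7s^2e^{1-s^2}$ on $[0,9]$, where $s=t/9$. Four terms of the exponential series give
\[
\frac1A\int_0^T\psi\dd t\ge9\sum_{k=0}^3\frac1{k!}\int_0^1s^2(1-s^2)^k\dd s=9\Big(\frac13+\frac2{15}+\frac4{105}+\frac8{945}\Big)=\frac{97}{21}.
\]
Inserting this in Lemma~\ref{lem:jensen} and using $e^2<\frac{121}{16}<\frac{47}6$, we find for all $\beta\in[0,1)$ that
\[
\frac{\MT_2(\alpha_{2,\beta},\beta)}{|B|}\ge1+7e^{-1+\frac5{42}}\ge1+\frac{47}{6e}>1+e.
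\]
This recovers the strict inequality on which the planar existence theorem of \cite{Oliveira26} rests.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:attainment}]
We recall the standard deduction, as in \cite{ODP26}. It uses \eqref{eq:level} and the following alternative \cite[Lemma~2.1]{RoyN19}: if $\|u_k\|_{w_\beta}=1$ and $u_k\weakto u_0$ in $W^{1,N}_{0,\mathrm{rad}}(B,w_\beta)$, then along a subsequence either $J_{N,\beta}(u_k)\to J_{N,\beta}(u_0)$ or \eqref{eq:concentrating} holds.

Take a maximizing sequence. Multiplying a function by a constant larger than $1$ does not decrease $J_{N,\beta}$, so we can arrange that $\|u_k\|_{w_\beta}=1$. After passing to a subsequence, $u_k\weakto u_0$ with $\|u_0\|_{w_\beta}\le1$. If \eqref{eq:concentrating} held along a subsequence, weak lower semicontinuity on each annulus would force $u_0=0$. Then \eqref{eq:level} would apply and contradict Theorem~\ref{thm:main}. Therefore $J_{N,\beta}(u_0)=\MT_N(\alpha_{N,\beta},\beta)$.
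\end{proof}

\end{document}
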